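\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\p}{\mathbb P}
\newcommand{\Esp}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\Ha}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathbf m}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gs}{\overline\gamma}
\newcommand{\gi}{\underline\gamma}
\DeclareMathOperator{\diam}{diam}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\title{The exact Hausdorff measure of L\'evy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy process, height process, L\'evy tree, stable tree, Hausdorff measure, size-biased distribution}
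\subjclass[2020]{Primary: 60J80, 60G17; Secondary: 60G51, 28A78}

\begin{document}

\begin{abstract}
We study the tree coded by the height process of a spectrally positive L\'evy process with Laplace exponent $\psi$, and we ask whether its mass measure is a Hausdorff measure. For trees of finite Hausdorff dimension, we prove that this happens if and only if $\limsup_{\lambda\to\infty}\lambda\psi'(\lambda)/\psi(\lambda)=2$. In infinite dimension the condition is still necessary, but it is not sufficient. The same statements hold for the level sets and their local times.

When $\lambda\psi'(\lambda)/\psi(\lambda)$ stays in a compact subset of $(1,2)$ for large $\lambda$, we compute the Hausdorff measure for every gauge $g$. It is zero or infinite according as $\int_0\psi(r/g(r))g(r)\,\dif r/r$ diverges or converges. For stable trees, this closes the gap left by Duquesne and Le Gall in 2006. The proofs rest on an inequality between the mean Hausdorff contents at two successive scales, which involves the tree conditioned to reach arbitrarily large heights.
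\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a spectrally positive L\'evy process with Laplace exponent
$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\Lambda(\dif x),$$
where $\alpha,\beta\geq0$ and $\int(x\wedge x^2)\Lambda(\dif x)<\infty$. We always assume Grey's condition
\begin{equation}\label{grey}
\phi(\lambda):=\int_\lambda^\infty\frac{\dif u}{\psi(u)}<\infty,\qquad\lambda>0.
\end{equation}
The height process $H$ of \cite{LGLJ,DLG02} is then continuous. Under the excursion measure $N$, it codes a compact real tree $\T$, called the L\'evy tree. This tree carries a mass measure $\m$, and its level set $\T(a)$ at height $a$ carries a local time measure $\ell^a$. Our aim is to decide when these measures are Hausdorff measures.

We start from the conditioning of $X$ on having a large height process, studied by M.~Richard in \cite{Ric}. On the side of trees and branching processes, this conditioning produces an infinite spine and a size-biased population \cite{Duq09,Lam}. The same size-biased picture describes the neighbourhood of a point sampled from $\m$, and it gives lower bounds on Hausdorff measures. Upper bounds are harder, because a cover must also contain the points of the long thin branches that $\m$ does not see.

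Several works deal with the fine geometry of $\T$. T.~Duquesne and J.-F.~Le Gall computed its dimensions in \cite{DLG05}. In \cite{DLG06}, they proved that $r^2\log\log(1/r)$ is an exact gauge for the Brownian tree, and that $r\log\log(1/r)$ is one for its level sets. For the stable tree, where $\psi(\lambda)=\lambda^\gamma$ with $1<\gamma<2$, they considered
\begin{equation}\label{hu}
h_u(r)=r^{\frac{\gamma}{\gamma-1}}\Big(\log\frac1r\Big)^{\frac1{\gamma-1}}\Big(\log\log\frac1r\Big)^u.
\end{equation}
They showed that the $h_u$-measure of $\T$ is zero for $u<0$ and infinite for $u>1/(\gamma-1)$, and left the other values open. In \cite{Duq10}, Duquesne proved that no regularly varying gauge is exact for these trees. He also obtained a test for the density of $\m$ at typical points, which controls a subset of full mass but not the whole tree. An exact \emph{packing} measure is known for a large class of exponents \cite{Duq12}. For the boundary of a supercritical Galton--Watson tree, exact Hausdorff measures were studied by J.~Hawkes \cite{Haw}, Q.~Liu \cite{Liu} and T.~Watanabe \cite{Wat}. The last paper identifies dominated variation of tails as an obstruction, and the same obstruction appears below.

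Here, we consider all exponents satisfying \eqref{grey} and all gauges. We first show that a Hausdorff measure on $\T$ is either a deterministic multiple of $\m$ or infinite on every nonempty open set. We then distinguish two cases by means of the indices
$$\gi:=\liminf_{\lambda\to\infty}\frac{\lambda\psi'(\lambda)}{\psi(\lambda)},\qquad \gs:=\limsup_{\lambda\to\infty}\frac{\lambda\psi'(\lambda)}{\psi(\lambda)},$$
which belong to $[1,2]$.

In the first case, $\gs<2$, no gauge is exact. If moreover $\gi>1$, an integral test gives the Hausdorff measure of $\T$ for every gauge (Theorem \ref{thm-nongauss}). In particular, the $h_u$-measure of the stable tree vanishes on the whole range $0\leq u\leq1/(\gamma-1)$.

In the second case, $\gs=2$, the exponent is asymptotically quadratic along a sequence of scales. We prove that this is enough for $\m$ to be a Hausdorff measure, as soon as $\T$ has finite dimension (Theorem \ref{thm-gauss}). Putting the two cases together, we obtain the following classification.
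\begin{quote}
\emph{A L\'evy tree of finite Hausdorff dimension has an exact Hausdorff gauge if and only if $\gs=2$. The same holds for its level sets.}
\end{quote}
For instance, if $\psi$ is regularly varying at infinity with index $\gamma\in(1,2]$, an exact gauge exists if and only if $\gamma=2$. The gauge that we construct is irregular in general, but for $\beta>0$ we show that the Brownian gauges are exact. In infinite dimension, we give an example with $\gs=2$ and no exact gauge. We do not obtain a criterion for infinite-dimensional trees with $\gs=2$.

Our upper bounds do not separate typical points from exceptional ones. We follow the mean Hausdorff content of a piece of the tree from one scale to the next. At each scale, a piece with a large population is better covered by a single set, and the resulting saving is a tail probability of the conditioned tree. The pieces are those of the coverings in \cite{DLG05,DLG06}, and the recursion ``one set, or the best covers of the descendants'' is classical for random fractals \cite{Fal,GMW}. What we add is a closed nonlinear inequality for the mean content (Lemma \ref{lem-main}), together with its analysis.

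Section \ref{sec-gen} contains the results that hold for every $\psi$. Section \ref{sec-nongauss} treats the case $\gs<2$, and Section \ref{sec-gauss} the case $\gs=2$.

\section{Hausdorff measure and mass measure}\label{sec-gen}
\subsection{Definitions and statement of result}
We set $f(\lambda):=\psi(\lambda)/\lambda$, so that
\begin{equation}\label{bern}
f(\lambda)=\alpha+\beta\lambda+\int_0^\infty(1-e^{-\lambda x})\Lambda((x,\infty))\,\dif x.
\end{equation}
This function is increasing and concave, and it is unbounded by \eqref{grey}. In particular,
\begin{equation}\label{doubling}
f\leq\psi'\leq2f\qquad\text{and}\qquad f(s\lambda)\leq sf(\lambda)\quad\text{for }s\geq1.
\end{equation}
We denote by $v$ the inverse function of $\phi$.

Under $N$, the tree $\T$ is the quotient of the excursion interval by the pseudo-distance $H_s+H_t-2\min_{[s,t]}H$, and $\m$ is the image of Lebesgue measure. It has full support. We write $\T[a,b]$ for the set of points whose height is in $[a,b]$, and $Z_a$ for the total mass of $\ell^a$. The \emph{subtrees above level $a$} are the trees $\T^i$ coded by the excursions of $H$ above $a$. Let $\G_a$ be the $\sigma$-field generated by the tree below level $a$. We use the following facts from \cite[Ch.~1]{DLG02} and \cite[Sec.~4]{DLG05}.
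\begin{enumerate}[(F1)]
\item For $a>0$, $N(\sup H\geq a)=v(a)$, and $\{Z_a>0\}=\{\sup H\geq a\}$ $N$-a.e. The process $(Z_a,a>0)$ is c\`adl\`ag with no fixed discontinuity, and $\m=\int_0^\infty\ell^a\,\dif a$.
\item Given $\G_a$, the subtrees above level $a$ form a Poisson measure with intensity $Z_aN$. Their mass measures and local times are the restrictions of those of $\T$.
\item We have $N[Z_a]=e^{-\alpha a}$, $N[1-e^{-\theta Z_a}]=u_a(\theta)$ and $N[1-e^{-\theta\m(\T[0,a])}]=\kappa_a(\theta)$, where
$$\partial_au_a=-\psi(u_a),\quad u_0=\theta,\qquad\qquad\partial_a\kappa_a=\theta-\psi(\kappa_a),\quad\kappa_0=0.$$
\end{enumerate}
By (F2) and (F3), for every nonnegative functional $F$,
\begin{equation}\label{expo}
N\Big[1-e^{-\sum_iF(\T^i)}\Big]=u_a\big(N[1-e^{-F}]\big),
\end{equation}
where the sum is over the subtrees above level $a$. Finally, $Z_r^\star$ denotes a random variable with the size-biased law
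$$\p(Z_r^\star\in\dif z)=e^{\alpha r}z\,N(Z_r\in\dif z).$$
This is the limit law of $Z_r$ under $N(\cdot\,|\sup H>a)$ as $a\to\infty$, that is, the population at level $r$ of the conditioned tree (see \cite{Lam}).

\begin{defi}
A gauge is a nondecreasing right-continuous function $g:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. For $\eps\in(0,\infty]$, $\Ha^g_\eps(A)$ is the infimum of $\sum_ig(\diam U_i)$ over the countable covers of $A$ by sets of diameter at most $\eps$. The Hausdorff measure is $\Ha^g:=\lim_{\eps\to0}\Ha^g_\eps$, and $\Ha^g_\infty$ is called the content.
\end{defi}
The content is countably subadditive. It is at most $\Ha^g(A)\wedge g(\diam A)$, and it equals $\Ha^g_\eps(A)$ if $\diam A\leq\eps$. On compact sets it can be computed with finite open covers. Hence the contents of $\T[a,b]$ and $\T(a)$, for $a>0$, are upper semicontinuous functions of $H$, and so they are measurable.

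\begin{thm}\label{thm-struct}
For every gauge $g$, there are constants $c_1(g),c_0(g)\in[0,\infty]$ with the following properties.
\begin{enumerate}[(i)]
\item If $c_1(g)<\infty$, then $N$-a.e., $\Ha^g=c_1(g)\m$ on the Borel subsets of $\T$. If $c_1(g)=\infty$, then $N$-a.e., every nonempty open subset of $\T$ has infinite $\Ha^g$-measure.
\item For each $a>0$, the same holds with $\T(a)$, $\ell^a$ and $c_0(g)$ in place of $\T$, $\m$ and $c_1(g)$.
\end{enumerate}
\end{thm}
Thus $0<\Ha^g(\T)<\infty$ on an event of positive measure if and only if $0<c_1(g)<\infty$. We then say that $g$ is \emph{exact} for the tree, and we use the same word for the level sets. Observe that $c_j(Kg)=Kc_j(g)$ and that $c_j(g)$ only depends on $g$ near $0$. Moreover, since $\m$ does not charge level sets,
\begin{equation}\label{c0c1}
c_0(g)>0\quad\Longrightarrow\quad c_1(g)=\infty.
\end{equation}

\subsection{Mean contents}
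We treat the tree ($j=1$) and its level sets ($j=0$) together. From now on, $j\in\{0,1\}$ is fixed, $r_n:=2^{-n}$, and all scales $r$ are so small that $\alpha r\leq1/4$. We define a set $C_r=C_r(\T)$ and its mass $M_r$ by
$$C_r:=\T[r,2r],\quad M_r:=\m(C_r)\quad\text{if }j=1,\qquad\qquad C_r:=\T(2r),\quad M_r:=Z_{2r}\quad\text{if }j=0.$$
In both cases $\diam C_r\leq4r$, and $w_r:=N[M_r]$ satisfies
\begin{equation}\label{w}
r^j/2\leq w_r\leq r^j,\qquad w_r=\big(je^{-\alpha r/2}+e^{-\alpha r}\big)w_{r/2}.
\end{equation}
For a gauge $g$, we set
$$m_n:=N\big[\Ha^g_\infty(C_{r_n})\big],\qquad\mu_n:=\frac{m_n}{w_{r_n}},\qquad\lambda_n:=\frac{r_n^j}{g(4r_n)}.$$

\begin{lem}\label{lem-main}
The sequence $(\mu_n)$ is nondecreasing, and
\begin{equation}\label{trivial}
\mu_n\leq2v(r_n)/\lambda_n.
\end{equation}
Moreover, if $\mu_{n+1}>0$,
\begin{equation}\label{main}
\mu_{n+1}-\mu_n\geq\frac{\mu_{n+1}}6\;\p\Big(Z^\star_{r_n}>\frac8{\lambda_n\mu_{n+1}}\Big).
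\end{equation}
\end{lem}

\begin{proof}
Write $r=r_n$ and $y=g(4r)$. The set $C_r$ has content at most $y$, and it is empty unless $\sup H\geq r$. This gives \eqref{trivial}.

Let $C'$ be the union of the sets $C_{r/2}(\T^i)$ over the subtrees above level $r$. If $j=0$, then $C'=C_r$. If $j=1$, then $C'=\T[3r/2,2r]$, and the rest of $C_r$ is covered by the sets $C_{r/2}(\T^i)$ of the subtrees above level $r/2$. The content of $C'$ is at most $y$. By subadditivity and (F2), its conditional mean given $\G_r$ is also at most $Z_rm_{n+1}$. Therefore
\begin{align*}
m_n&\leq je^{-\alpha r/2}m_{n+1}+N\big[y\wedge(Z_rm_{n+1})\big]\\
&=\big(je^{-\alpha r/2}+e^{-\alpha r}\big)m_{n+1}-N\big[(Z_rm_{n+1}-y)^+\big].
\end{align*}
We divide by $w_r$ and use \eqref{w}. We get $\mu_n\leq\mu_{n+1}$ and, when $m_{n+1}>0$,
$$\mu_{n+1}-\mu_n\geq\frac{m_{n+1}}{2w_r}N\Big[Z_r;Z_r>\frac{2y}{m_{n+1}}\Big]=\mu_{n+1}\frac{e^{-\alpha r}w_{r/2}}{2w_r}\,\p\Big(Z_r^\star>\frac{2y}{\mu_{n+1}w_{r/2}}\Big).$$
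It remains to note that $e^{-\alpha r}w_{r/2}/w_r\geq1/3$ and $w_{r/2}\geq r^j/4$.
\end{proof}

We define $c=c_j(g):=\lim_n\mu_n$. Summing \eqref{main} over $n$, we see that
\begin{equation}\label{summable}
0<c<\infty\quad\Longrightarrow\quad\sum_n\p\Big(Z^\star_{r_n}>\frac{16}{c\lambda_n}\Big)<\infty.
\end{equation}

\subsection{Proof of Theorem \ref{thm-struct}}
For $j=0$, the \emph{cells of order $n$} of $\T(a)$ are the sets $C_{r_n}(\T^i)$, where $\T^i$ is a subtree above level $a-2r_n$. For $j=1$, the cells of order $n$ are the sets $C_{r_n}(\T^i)$, where $\T^i$ is a subtree above a level $kr_n$, $k\geq0$. In both cases, a cell of order $n$ is a union of cells of order $n+1$. Distinct cells of the same order are disjoint, except that for $j=1$ they may meet on a dyadic level. We write $r=r_n$.

\medskip
\emph{Step 1: level sets.} Let $S_n$ be the sum of the contents of the cells of order $n$ of $\T(a)$. Then
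$$\Ha^g_{4r}(\T(a))\leq S_n\leq\Ha^g(\T(a)),$$
so that $S_n\to\Ha^g(\T(a))$. If $c=0$, then $S_n=0$ a.e. Suppose that $c>0$. Given $\G_{a-2r}$, $S_n$ is a Poisson sum of terms bounded by $g(4r)$. Its mean is $Z_{a-2r}m_n$ and its variance is at most $g(4r)Z_{a-2r}m_n$. Hence
$$N\big[(S_n/\mu_n-w_rZ_{a-2r})^2\big]\leq g(4r)/\mu_n\longrightarrow0.$$
Along a subsequence, $S_n/\mu_n\to Z_a$ a.e. This proves that $\Ha^g(\T(a))=cZ_a$ a.e., where both sides vanish on $\{Z_a=0\}$ by (F1).

\medskip
\emph{Step 2: the sets $\T[a,b]$.} Let $0<a<b$ be dyadic and let $n$ be large. Let $S_{n,k}$ be the sum of the contents of the cells of order $n$ that come from the subtrees above level $kr$. Let $S_n$ be the sum of the $S_{n,k}$ over the $k$ such that $[(k+1)r,(k+2)r]\subset[a,b]$. Then
\begin{equation}\label{sandwich}
\Ha^g_{4r}(\T[a,b])\leq S_n\leq2\Ha^g(\T[a,b]),
\end{equation}
and the factor $2$ can be removed if the dyadic level sets are $\Ha^g$-null. The case $c=0$ is again immediate, so let $c>0$.

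The variable $D_k:=S_{n,k}-Z_{kr}m_n$ is centred given $\G_{kr}$ and is $\G_{(k+2)r}$-measurable. Thus $N[D_kD_l]=0$ for $|k-l|\geq2$. As in Step 1, $N[D_k^2]\leq g(4r)m_n$. It follows that
$$N\Big[\Big(S_n/\mu_n-w_r\sum_kZ_{kr}\Big)^2\Big]\leq3(b-a)g(4r)/\mu_n\longrightarrow0.$$
The Riemann sums $w_r\sum_kZ_{kr}$ converge to $\m(\T[a,b])$, and so does $S_n/\mu_n$ along a subsequence.

If $c=\infty$, \eqref{sandwich} shows that $\Ha^g(\T[a,b])=\infty$ a.e. on $\{\m(\T[a,b])>0\}$. If $c<\infty$, it shows that $\Ha^g(\T[a,b])\leq c\,\m(\T[a,b])$. Letting $b\downarrow a$, we see that the dyadic level sets are $\Ha^g$-null, and so this inequality is an equality.

\medskip
\emph{Step 3: Borel sets.} By (F2), the conclusions of Steps 1 and 2 hold a.e. for all cells simultaneously. Every open subset of $\T(a)$ is a countable disjoint union of cells. The same is true for the open subsets of $\T$, up to the root and the dyadic levels. If $c<\infty$, the two finite measures in the statement thus agree on open sets, and they are equal. If $c=\infty$, every nonempty open set contains a cell of positive mass, whose Hausdorff measure is infinite.\hfill$\square$

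\subsection{Two lower bounds}
The first bound comes from the mass distribution principle. We set
$$q_r(y):=N[M_r;M_r>y]/w_r,\qquad y>0.$$

\begin{lem}\label{lem-mass}
\begin{enumerate}[(i)]
\item We have $q_r(y)\leq11\,rf(r^j/y)$.
\item Let $n_1<n_2<\cdots$ be integers, and let $y_k>0$ be such that $g(d)\geq y_k$ for all $d>r_{n_{k+1}}$. If $\sum_kq_{r_{n_k}}(y_k)<\infty$, then $c_j(g)\geq1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The quantity $N[1-e^{-\theta M_r}]$ equals $u_{2r}(\theta)$ if $j=0$, and $u_r(\kappa_r(\theta))$ if $j=1$. The solutions of the equations in (F3) that appear here stay below $\theta r^j$. Hence this quantity is at least $\theta r^j-2r\psi(\theta r^j)$, and
$$N[e^{-\theta M_r}-1+\theta M_r]\leq2r\psi(\theta r^j).$$
We take $\theta=1/y$ and use \eqref{w} and the inequality $e^{-x}-1+x\geq x/e$ for $x\geq1$.

(ii) Let $(A,\nu)$ be $(\T[1,2],\m)$ if $j=1$, and $(\T(1),\ell^1)$ if $j=0$. A cell of order $n_k$ is called heavy if its mass exceeds $y_k$. Let $A'$ be the set of points of $A$ that lie in no heavy cell of order $n_k$ with $k\geq k_0$. By (F2),
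$$N[\nu(A\setminus A')]\leq N[\nu(A)]\sum_{k\geq k_0}q_{r_{n_k}}(y_k).$$

Two points of height at least $a+r$ and at distance at most $r$ belong to the same subtree above level $a$. Therefore a set $U\subset A'$ with diameter $d\in(r_{n_{k+1}},r_{n_k}]$, $k\geq k_0$, is covered by at most two cells of order $n_k$, which are not heavy. Its $\nu$-measure is at most $2y_k\leq2g(d)$. Since $y_k\to0$, the points of $A'$ are not atoms of $\nu$. Summing over a cover, we get $\Ha^g(A)\geq\nu(A')/2$. We conclude by taking means, using Theorem \ref{thm-struct}, and letting $k_0\to\infty$.
\end{proof}

The second bound does not use the mass measure. It detects the thin branches.

\begin{lem}\label{lem-thin}
If $g(r/3)\geq v(r)^{-1/8}$ for all small $r$, then $c_0(g)>0$.
\end{lem}

\begin{proof}
Set $a_n:=\exp(4^n)$, $t_n:=\phi(a_n)-\phi(a_n^2)$ and $s_n:=\sum_{k\geq n}t_k$. Then $u_{t_n}(a_n^2)=a_n$. Since $\phi(\lambda)=\int_{\log\lambda}^\infty\dif x/f(e^x)$ and $f$ increases, we have $t_n\leq\phi(a_n)-\phi(a_{n+1})\leq3t_n$. Hence
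$$\phi(a_n)/3\leq s_n\leq\phi(a_n).$$
Let $y_n:=g(s_{n+1})$. For large $n$, we have $y_n\leq1/2$ and, by assumption, $y_{n+1}\geq a_{n+2}^{-1/8}=a_n^{-2}$.

Fix $J$, and define functionals $h_n^J$, $n\leq J$, by downward induction:
$$h_J^J:=y_J\ind{\T(s_J)\neq\emptyset},\qquad h_n^J:=y_n\wedge\sum_ih_{n+1}^J(\T^i),$$
where the sum is over the subtrees above level $t_n$. For every finite cover of $\T(s_n)$ by nonempty sets $U$, we have $h_n^J\leq\sum_U\big(g(\diam U)\vee y_J\big)$. This follows by the same induction, because either some $U$ has diameter at least $s_{n+1}$, or each $U$ meets at most one of the sets $\T^i(s_{n+1})$. Consequently,
$$\limsup_{J\to\infty}h_n^J\leq\Ha^g_\infty(\T(s_n)).$$

Let $e_n:=N[h_n^J]/y_n$. We have $1\wedge x\geq1-e^{-x}$, and $1-e^{-x}\geq x/2$ on $[0,1]$. So \eqref{expo} gives, for large $n$,
$$e_n\geq u_{t_n}\big(N[1-e^{-h_{n+1}^J/y_n}]\big)\geq u_{t_n}\Big(\frac{y_{n+1}}{2y_n}e_{n+1}\Big)\geq u_{t_n}(a_n^{-2}e_{n+1}).$$
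As $e_J=v(s_J)\geq a_J$ and $a_{n+1}=a_n^4$, we obtain $e_n\geq a_n$ for all large $n$ and all $J\geq n$. Since $h_n^J\leq y_n\ind{\sup H\geq s_n}$, the reverse Fatou lemma yields $N[\Ha^g_\infty(\T(s_n))]\geq y_na_n>0$.
\end{proof}

\section{Non-Gaussian case}\label{sec-nongauss}
\subsection{Statement of result}
For a gauge $g$, we set
$$I_j(g):=\int_0^1f\Big(\frac{r^j}{g(r)}\Big)\dif r.$$

\begin{thm}\label{thm-nongauss}
Let $g$ be any gauge and $j\in\{0,1\}$.
\begin{enumerate}[(i)]
\item For every $\psi$, if $I_j(g)<\infty$, then $c_j(g)=\infty$.
\item If $\gs<2$, then $c_j(g)\in\{0,\infty\}$. Thus neither the tree nor its level sets have an exact gauge.
\item If $1<\gi\leq\gs<2$ and $I_j(g)=\infty$, then $c_j(g)=0$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $\psi(\lambda)=\lambda^\gamma$ with $1<\gamma<2$. Then $N$-a.e.,
$$\Ha^g(\T)=0\ \text{ or }\ \infty\qquad\text{according as}\qquad\int_0^1\Big(\frac r{g(r)}\Big)^{\gamma-1}\dif r=\infty\ \text{ or }\ <\infty.$$
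For each $a>0$, the same holds for $\T(a)$ on $\{\sup H\geq a\}$, with the integral $\int_0^1g(r)^{1-\gamma}\dif r$. In particular, the gauge $h_u$ in \eqref{hu} gives measure zero to $\T$ if and only if $u\leq1/(\gamma-1)$.
\end{cor}

\subsection{Tails of the conditioned population}
We fix $\lambda_0>0$ such that $f(\lambda_0)\geq30\alpha$.

\begin{lem}\label{lem-tail}
\begin{enumerate}[(i)]
\item If $\theta\geq\lambda_0$ and $rf(\theta)\leq1$, then
$$rf(\theta)/4\leq\Esp\big[1-e^{-\theta Z_r^\star}\big]\leq2rf(\theta).$$
\item If $\gs<2$, there are $a,\theta_0>0$ such that, for $\theta\geq\theta_0$ and $r\leq1/f(\theta_0)$,
$$\p(Z_r^\star>1/\theta)\geq a\min(1,rf(\theta)).$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Differentiating $u_r$ with respect to $\theta$, we get
$$\Esp\big[e^{-\theta Z_r^\star}\big]=\exp\Big(-\int_0^r(\psi'(u_s(\theta))-\alpha)\dif s\Big).$$
For $s\leq r$, we have $\theta/e\leq\theta e^{-rf(\theta)}\leq u_s(\theta)\leq\theta$. By \eqref{doubling}, the integrand is at most $2f(\theta)$ and at least $f(\theta)/e-\alpha\geq f(\theta)/3$. The result follows.

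(ii) Since $\lambda f'/f=\lambda\psi'/\psi-1$, there is $\eps>0$ such that $f(K\lambda)\leq K^{1-\eps}f(\lambda)$ for all large $\lambda$ and all $K\geq1$. Choose $K$ with $K^\eps=20$. For $z\geq0$,
$$1-e^{-\theta z/K}\leq\ind{z>1/\theta}+\frac2K(1-e^{-\theta z}).$$
Hence, if $\theta$ is larger than some $\theta_0$ and $rf(\theta)\leq1$, part (i) gives
$$\p(Z_r^\star>1/\theta)\geq\frac{rf(\theta/K)}4-\frac{4rf(\theta)}K\geq\frac{rf(\theta)}K.$$
If $rf(\theta)>1$, we apply this bound at the point $\theta'\in[\theta_0,\theta)$ where $rf(\theta')=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-nongauss}}
Fix any $K>0$ and any integer $l$. By \eqref{doubling} and the monotonicity of $f$ and $g$,
\begin{equation}\label{sumint}
I_j(g)<\infty\quad\Longleftrightarrow\quad\sum_nr_nf\Big(\frac{Kr_n^j}{g(r_{n+l})}\Big)<\infty.
\end{equation}

(i) Let $\eps>0$. We apply Lemma \ref{lem-mass} to the gauge $\eps g$, with $n_k=k$ and $y_k=\eps g(r_{k+1})$. The series converges by \eqref{sumint}, so $\eps c_j(g)\geq1/2$. Since $\eps$ is arbitrary, $c_j(g)=\infty$.

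\medskip
(ii) Suppose that $0<c<\infty$. By \eqref{summable} and Lemma \ref{lem-tail}(ii), the sum of $\min(1,r_nf(c\lambda_n/16))$ over the $n$ such that $c\lambda_n/16\geq\theta_0$ is finite. The other indices contribute at most $f(\theta_0)\sum_nr_n$. Hence $\sum_nr_nf(c\lambda_n/16)<\infty$, and $I_j(g)<\infty$ by \eqref{sumint}. This contradicts (i).

\medskip
(iii) We suppose that $c>0$ and prove that $I_j(g)<\infty$. Since $\gi>1$, we can find $\eta\in(0,1)$ and increase $\theta_0$ so that
\begin{equation}\label{lowerscaling}
f(s\theta)\geq s^\eta f(\theta),\qquad s\geq1,\ \theta\geq\theta_0.
\end{equation}
Then $\phi(\theta)\leq1/(\eta f(\theta))$ for $\theta\geq\theta_0$, so that $rf(v(r))\leq1/\eta$ for small $r$.

Choose $b\in(0,c)$. Let $n$ be large, so that $\mu_n\geq b$, and assume that $b\lambda_n/8\geq\theta_0$. Set $\theta:=\lambda_n\mu_n/8$. By \eqref{trivial}, $\theta\leq v(r_n)$, and therefore $\min(1,r_nf(\theta))\geq\eta r_nf(\theta)$. Combining \eqref{main}, Lemma \ref{lem-tail}(ii) and \eqref{lowerscaling}, we obtain
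$$\mu_{n+1}-\mu_n\geq\frac{\mu_{n+1}}6\,\p(Z^\star_{r_n}>1/\theta)\geq\frac{a\eta}6\,\mu_{n+1}\Big(\frac{\mu_n}b\Big)^\eta r_nf(b\lambda_n/8).$$
Since $\eta(1-x)\leq1-x^\eta$ on $[0,1]$, this implies
$$r_nf(b\lambda_n/8)\leq\frac{6b^\eta}{a\eta^2}\big(\mu_n^{-\eta}-\mu_{n+1}^{-\eta}\big).$$
The right-hand side is nonnegative and summable, whether or not $c$ is finite. The indices with $b\lambda_n/8<\theta_0$ again contribute a finite amount, and \eqref{sumint} ends the proof.\hfill$\square$

\section{Gaussian case}\label{sec-gauss}
\subsection{Statement of result}
\begin{thm}\label{thm-gauss}
Let $j\in\{0,1\}$.
\begin{enumerate}[(i)]
\item If $\gs=2$ and $\T$ has finite Hausdorff dimension, there is a continuous gauge $g$ with $c_j(g)=1$. Thus $\m$ and the measures $\ell^a$ are Hausdorff measures.
\item If $\beta>0$, the gauge $r^{1+j}\log\log(1/r)$ satisfies $0<c_j<\infty$.
\item There is an exponent $\psi$ satisfying \eqref{grey} and $\gs=2$ for which neither the tree nor its level sets have an exact gauge.
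\end{enumerate}
\end{thm}

The assumption on the dimension can be read on $\psi$. By the next proposition, it holds for instance when $\psi(\lambda)\geq\lambda^{1+\eps}$ for some $\eps>0$ and all large $\lambda$.

\begin{prop}\label{prop-dim}
If
\begin{equation}\label{findim}
\liminf_{r\to0}\frac{\log v(r)}{\log(1/r)}<\infty,
\end{equation}
then $\T$ has finite Hausdorff dimension $N$-a.e. Otherwise, for each $a>0$, $N$-a.e. on $\{\sup H\geq a\}$, both $\T(a)$ and $\T$ have infinite dimension.
\end{prop}

\begin{proof}
Under \eqref{findim}, there is $p$ such that $v(r_n)\leq r_n^{-p}$ for infinitely many $n$. Then \eqref{trivial} gives $c_1(g)=0$ for $g(r)=r^{p+2}$. If \eqref{findim} fails, Lemma \ref{lem-thin} applies to every power of $r$.
\end{proof}

\subsection{Two families of scales}
Our gauge will only use selected scales, of two kinds. Those of the first kind bring $\mu_n$ down to a finite level which does not depend on the scale. Those of the second kind bring it from there to a fixed constant.

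\begin{lem}\label{lem-cover}
Assume \eqref{findim}. For every $\eps>0$, there is $K\geq1$ such that $f(\lambda)\phi(K\lambda)\leq\eps$ for arbitrarily large values of $\lambda$.
\end{lem}

\begin{proof}
Let $G(x):=-\log\phi(e^x)$. With $\lambda=e^x$, we have $G'(x)=1/(f(\lambda)\phi(\lambda))$, and this is at most $1$ by \eqref{doubling}. Assumption \eqref{findim} says that $\limsup G(x)/x>0$. So there is $\eta>0$ such that $D(x):=G(x)-\eta x$ satisfies $\limsup_{x\to\infty}D(x)=\infty$.

Given $x_0$ and $L>0$, choose $x_1>x_0$ with $D(x_1)>D(x_0)+L$, and let $x$ minimize $D$ on $[x_0,x_1]$. Since $D'\leq1$, we have $x+L<x_1$. Hence $D'(x)\geq0$ and $D(x+L)\geq D(x)$. With $\lambda=e^x$ and $K=e^L$, this reads $f(\lambda)\phi(\lambda)\leq1/\eta$ and $\phi(K\lambda)\leq K^{-\eta}\phi(\lambda)$. It suffices to take $K$ large.
\end{proof}

Below we use Landau's theorem \cite[Ch.~II, \S5]{Wid}: the Laplace transform of a positive measure is singular at its abscissa of convergence.

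\begin{lem}\label{lem-gauss}
Assume that $\gs=2$. There are an infinite set $\mathcal I$ of integers, numbers $b_n\to\infty$, and constants $A>0$ and $\xi\in(0,1)$ with the following property. For each $z>0$ and all large enough $n\in\mathcal I$,
$$\p(Z^\star_{r_n}>z/b_n)\geq e^{-z}\qquad\text{and}\qquad q_{8r_n}(zr_n^j/b_n)\leq Ae^{-\xi z}.$$
\end{lem}

\begin{proof}
By \eqref{bern},
$$R(\lambda):=f(\lambda)-\lambda f'(\lambda)=\alpha+\int_0^\infty\big(1-e^{-\lambda x}(1+\lambda x)\big)\Lambda((x,\infty))\,\dif x.$$
Hence $R(s\lambda)\leq(1\vee s^2)R(\lambda)$ for $s>0$. Since $\gs=2$, there is a sequence $\theta_k\to\infty$ with $R(\theta_k)/f(\theta_k)\to0$. The derivative of $s\mapsto f(s\lambda)/s$ is $-R(s\lambda)/s^2$. Therefore $f(s\theta_k)/f(\theta_k)\to s$ for each $s>0$.

Choose $n=n(k)$ with $r_nf(\theta_k)\in[1,2)$. Along a subsequence, these integers are distinct and $r_nf(\theta_k)$ tends to some $\tau\in[1,2]$. We let $\mathcal I$ be the set of these integers and put $b_n:=\theta_k/\tau$. Then, along $\mathcal I$,
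$$\psi_n(s):=r_n\psi(sb_n)/b_n\longrightarrow s^2,$$
locally uniformly on $[0,\infty)$ by monotonicity. The functions $u_{tr_n}(sb_n)/b_n$ and $\kappa_{tr_n}(sb_n/r_n)/b_n$ solve the equations of (F3) with $\psi_n$ in place of $\psi$. By Gronwall's lemma, they converge locally uniformly to $s/(1+ts)$ and $\sqrt s\tanh(t\sqrt s)$. Consequently,
$$\frac1{b_n}N\big[1-e^{-sb_nZ_{r_n}}\big]\to\frac s{1+s},\qquad\frac1{b_n}N\big[1-e^{-sb_nM_{8r_n}/r_n^j}\big]\to\Phi_j(s),$$
where $\Phi_0(s)=s/(1+16s)$, and $\Phi_1=k/(1+8k)$ with $k(s)=\sqrt s\tanh(8\sqrt s)$.

These functions are concave in $s$, so their derivatives converge on $(0,\infty)$. The first convergence then shows that $b_nZ^\star_{r_n}$ tends in law to a variable with Laplace transform $(1+s)^{-2}$. Its tail is $(1+z)e^{-z}>e^{-z}$, which gives the first claim.

For the second claim, note that $w_{8r_n}/r_n^j\to8^j=\Phi_j'(0)$. So the size-biased law of $b_nM_{8r_n}/r_n^j$ converges to a probability measure with Laplace transform $\Phi_j'/\Phi_j'(0)$. This function is analytic at $0$. By Landau's theorem, the limit law has an exponential moment, and the claim follows from the portmanteau theorem.
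\end{proof}

\subsection{Proof of Theorem \ref{thm-gauss}(i)}
By Proposition \ref{prop-dim}, \eqref{findim} holds. We call \emph{block} a finite family of pairs $(n,y)$ with distinct integers $n$, in which $y>0$ decreases as $n$ increases. Its \emph{cost} is the sum of the numbers $q_{8r_n}(y)$. A gauge is \emph{adapted} to the block if $g(4r_n)=y$ for each of its pairs. Set $B:=16/\xi$.

Let $\eps>0$. In Steps 1 and 2, we construct a block of cost at most $\eps$, with all $n$ as large and all $y$ as small as we wish, such that every adapted gauge satisfies $\mu_n\leq B$ at the smallest index of the block.

\medskip
\emph{Step 1: the last pair.} Let $K$ be given by Lemma \ref{lem-cover} applied with $\eps/3000$, and let $\lambda$ be one of the values in that lemma. Define $n^*$ by $\phi(K\lambda)\leq r_{n^*}<2\phi(K\lambda)$, and set $y^*:=r_{n^*}^j/\lambda$. By Lemma \ref{lem-mass}(i) and \eqref{doubling},
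$$q_{8r_{n^*}}(y^*)\leq704\,r_{n^*}f(\lambda)\leq\eps/2.$$
Moreover $v(r_{n^*})\leq K\lambda$. So, by \eqref{trivial}, $g(4r_{n^*})=y^*$ implies $\mu_{n^*}\leq2K$. As $\lambda\to\infty$, $n^*\to\infty$ and $y^*\to0$, while $K$ stays fixed.

\medskip
\emph{Step 2: the other pairs.} Choose $z$ so large that $p:=\lceil6e^{\xi z/2}\log(2K)\rceil$ satisfies $pAe^{-\xi z}\leq\eps/2$. Choose $p$ indices $n\in\mathcal I$, so large that Lemma \ref{lem-gauss} applies at both $z$ and $\xi z/2$, and so far apart that the values $y:=zr_n^j/b_n$ decrease. After these $p$ pairs, we place a pair $(n^*,y^*)$ from Step 1 with a larger index and a smaller value. The total cost is at most $\eps$.

Let $g$ be adapted and let $n'$ be the smallest index of the block. Suppose that $\mu_{n'}>B$. At each of the first $p$ indices, we have $\mu_{n+1}>B$ and $\lambda_n=b_n/z$. So \eqref{main} and Lemma \ref{lem-gauss} give
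$$\mu_n\leq\mu_{n+1}\big(1-e^{-\xi z/2}/6\big).$$
Since $(\mu_n)$ is nondecreasing, we get $\mu_{n'}\leq2K(1-e^{-\xi z/2}/6)^p\leq1$. This is a contradiction, because $B>1$.

\medskip
\emph{Step 3: the gauge.} We concatenate such blocks for $\eps=2^{-1},2^{-2},\dots$ We obtain pairs $(n_k,y_k)$ with $n_k\uparrow\infty$, $y_k\downarrow0$ and $\sum_kq_{8r_{n_k}}(y_k)<\infty$. Let $g$ be equal to $y_k$ on $[8r_{n_{k+1}},4r_{n_k}]$, affine on the remaining intervals $[4r_{n_{k+1}},8r_{n_{k+1}}]$, and constant after $4r_{n_1}$.

This continuous gauge is adapted to every block, so $c_j(g)\leq B$. On the other hand, Lemma \ref{lem-mass}(ii), applied with the indices $n_k-3$, gives $c_j(g)\geq1/2$. The gauge $g/c_j(g)$ has the required property.\hfill$\square$

\subsection{Proof of Theorem \ref{thm-gauss}(ii)}
Let $g(r)=r^{1+j}\log\log(1/r)$ near $0$. The letter $C$ denotes constants that depend only on $\psi$. Since $v(r)\leq1/(\beta r)$, \eqref{trivial} gives $\mu_n\leq C\log n$.

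\medskip
\emph{Step 1: upper bound.} Let $\theta:=1/r\geq1$, and write
$$G_t(x):=u_t(\theta)-u_t(\theta-\theta x)=\sum_{k\geq1}p_k(t)x^k,\qquad p_k(t)=\frac1{k!}N\big[e^{-\theta Z_t}(\theta Z_t)^k\big].$$
We have $\partial_tG_t=\psi(u_t(\theta)-G_t)-\psi(u_t(\theta))$. We expand $\psi$ at $u_t(\theta)$, and use that $\psi'(\theta)\leq C\theta$, $\psi''\geq2\beta$ and $(-1)^i\psi^{(i)}\geq0$ for $i\geq2$. Identifying coefficients, we get
$$p_k'\geq-C\theta p_k+\beta\sum_{i=1}^{k-1}p_ip_{k-i},\qquad p_k(0)=\theta\ind{k=1}.$$
By induction, $p_k(t)\geq\theta(\beta\theta t)^{k-1}e^{-kC\theta t}$. Hence $p_k(r)\geq\theta\rho^k$, for some $\rho\in(0,1)$ that does not depend on $r$. With $Y:=Z_r^\star/r$, we deduce that for $\eps>0$,
$$\rho^k\leq\frac1{k!}\Esp\big[e^{-Y}Y^{k-1}\big]\leq\p(Y>\eps k)+e^k\eps^{k-1}.$$
If $e\sqrt\eps=\rho/2$, the last term is at most $\rho^k/2$ for $k\geq2$. Thus $\p(Z_r^\star>zr)\geq e^{-Cz}/C$ for all $z\geq0$.

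Now $1/\lambda_n\leq Cr_n\log n$. If $\mu_n\to\infty$, then \eqref{main} gives $\mu_{n+1}\geq\mu_n(1+n^{-1/2})$ for large $n$. This contradicts $\mu_n\leq C\log n$, so $c_j(g)<\infty$.

\medskip
\emph{Step 2: lower bound.} Let $\delta_r:=\int_{(r,\infty)}x\Lambda(\dif x)$, and note that $\sum_nr_n\delta_{r_n}<\infty$. We remove from $\T$ the descendants of the nodes that correspond to jumps of $X$ larger than $r$. By \cite{ADV}, what remains is a L\'evy tree with exponent
$$\widetilde\psi(\lambda)=(\alpha+\delta_r)\lambda+\beta\lambda^2+\int_{(0,r]}(e^{-\lambda x}-1+\lambda x)\Lambda(\dif x),$$
whose mass measure is the restriction of $\m$. Let $\widetilde M\leq M_r$ be the analogue of $M_r$ for this tree. By (F3), $N[M_r-\widetilde M]\leq2r^{1+j}\delta_r$.

The function $\widetilde\psi$ is entire, and $\widetilde\psi(-x)\leq Cx^2$ for $0\leq x\leq1/r$. So there is $s>0$, independent of $r$, such that for $\theta\in[-s/r^{1+j},0]$ the solutions of (F3) that give the Laplace transform of $\widetilde M$ stay in $[-1/r,0]$. They are analytic in $\theta$. By Landau's theorem,
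$$N\big[\exp(s\widetilde M/r^{1+j})-1\big]\leq1/r.$$
Since $x\ind{x>z}\leq e^{-z/2}(e^x-1)$, we obtain
$$N[M_r;M_r>2y]\leq2N[\widetilde M;\widetilde M>y]+2N[M_r-\widetilde M]\leq Cr^j\Big(e^{-sy/(2r^{1+j})}+r\delta_r\Big).$$
Hence $\sum_nq_{r_n}(Kg(r_{n+1}))<\infty$ if $K$ is large. Lemma \ref{lem-mass}(ii) then gives $c_j(Kg)\geq1/2$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm-gauss}(iii)}
Since $\lambda^2/(\lambda+a)=\int_0^\infty(e^{-\lambda x}-1+\lambda x)a^2e^{-ax}\dif x$, the function
$$\psi(\lambda):=\sum_{k\geq1}\frac{(k!)^3\lambda^2}{\lambda+e^{k!}}$$
is a Laplace exponent of the required form. At $\lambda=e^{k!}/k$, the $k$-th term of $f$ equals $(k!)^3/(k+1)$, and the sum of the others is $O((k!)^3/k^3)$. Thus $\lambda f'(\lambda)/f(\lambda)\to1$ along this sequence, and $\gs=2$.

Let $x=\log\lambda$ be large, with $k!\leq x<(k+1)!$. The $k$-th term of $f$ is at least $(k!)^3/2\geq x^{2.9}$. The terms of index at most $k$ add up to at most $2x^3$. So do the remaining ones, because $t^3e^{-t}$ decreases for $t\geq3$. Hence
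$$x^{2.9}\leq f(\lambda)\leq4x^3.$$
The first inequality gives \eqref{grey}. The second one gives $\log v(r)\geq(8r)^{-1/2}$ for small $r$. By Lemma \ref{lem-thin}, the gauge $g_*(r):=\exp(-r^{-0.4})$ satisfies $c_0(g_*)>0$.

Suppose now that $0<c_j(g)<\infty$ for some $g$ and $j$. Define $\theta_n$ by $r_nf(\theta_n)=1$, so that $\log\theta_n\leq r_n^{-1/2.9}$. We have $1-e^{-\theta z}\leq\ind{z>1/(8\theta)}+1/8$. So Lemma \ref{lem-tail}(i) gives
$$\p\big(Z^\star_{r_n}>1/(8\theta_n)\big)\geq1/8.$$
Comparing with \eqref{summable}, we see that $\lambda_n=O(\theta_n)$. It follows that $g(r)\geq\exp(-r^{-0.35})$ for small $r$, and so $g/g_*\to\infty$ at $0$. Hence $c_0(g)=\infty$, and $c_1(g)=\infty$ by \eqref{c0c1}. This is a contradiction.\hfill$\square$

\begin{rem}
The assumption $\gi>1$ cannot be removed from Theorem \ref{thm-nongauss}(iii). Take $\psi(\lambda)=\sum_{k\geq1}k^2\lambda^2/(\lambda+e^k)$. Then $f(\lambda)\sim(\log\lambda)^3/3$ and $\lambda f'(\lambda)=O((\log\lambda)^2)$, so that $\gs=1$ and $I_j(g_*)=\infty$. However, Lemma \ref{lem-thin}, Theorem \ref{thm-nongauss}(ii) and \eqref{c0c1} show that $c_0(g_*)=c_1(g_*)=\infty$.
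\end{rem}

\end{document}
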